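\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\mc}{\mathcal}
\newcommand{\hm}{\operatorname{hm}}
\newcommand{\eps}{\varepsilon}

\title{The planar voter model with nonlinear defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We change the flip rates of the voter model on $\Z^2$ at finitely many sites, keeping both consensus states absorbing, and find a universal law. Started from the product measure of density $\rho$, the process converges to a mixture of the consensus states in which opinion $1$ has weight $\kappa\rho/(\kappa\rho+1-\rho)$. The defect enters only through the constant $\kappa$. This holds for every sufficiently small change of the rates, monotone or not, with $0<\kappa<\infty$. It also holds for selection of any positive strength, with $1<\kappa\le\infty$. When $\kappa$ is finite, a membrane made of such defects gives the heat equation with a nonlinear Robin boundary condition, whose form does not depend on the microscopic rule.
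\end{abstract}

\maketitle

\section{Introduction}

A recurring question in statistical physics is whether a microscopic defect remains visible on large scales, and through which law. For the symmetric exclusion process, slow bonds and slow membranes produce Robin or Neumann boundary conditions \cite{FGN,FT}. For the totally asymmetric exclusion process, a single bond changes the current however slightly it is slowed \cite{BSS}. We refer to \cite{KL} for the general theory of hydrodynamic limits.

For the voter model \cite{HL,Lig}, the hydrodynamic limit was obtained by Presutti and Spohn \cite{PS}. Xue and Zhao \cite{XZ} added a slow membrane in dimensions $d\ge4$, and derived the heat equation with linear boundary conditions, together with its fluctuations in part of the parameter range. The mean opinion still solves a closed linear equation in their model. The same is true of Mobilia's zealot \cite{Mob}, who switches to one opinion spontaneously, and of the voter model with frozen sites \cite{LN}. Nonlinear rules have been studied in the theory of voter model perturbations \cite{CDP,CP}. There the perturbation acts at every site and vanishes in the scaling limit.

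This article treats nonlinear defects of fixed strength in the plane. The planar voter model clusters, so its local equilibrium is a mixture of the two consensus states. We show that a finite defect multiplies the odds of these two states by a constant $\kappa$ which does not depend on the initial density. An arbitrarily weak bias at one site gives $\kappa\ne1$, and its effect at time $t$ is of order one at distance $t^{\alpha/2}$ for every $\alpha<1$. We then place copies of the defect along a line, at the critical spacing. The hydrodynamic equation is the heat equation with the boundary condition
\[
\partial^+_{u_1}\rho-\partial^-_{u_1}\rho=\theta\Big(\rho-\frac{\kappa\rho}{\kappa\rho+1-\rho}\Big).
\]
In \cite{CDP} the reaction term is a polynomial that depends on the rule. Here it is always the same rational function.

The proof uses a branching and coalescing dual, of the kind used in \cite{DN,CDP}. Cox and Griffeath \cite{CG} showed that planar walks meet at rate one in the time variable $\log\log t$. They hit the defect at the same rate, and each hit starts a new copy of the whole dual. This leads to a nonlinear equation in the variable $\log\log t$. Self-consistent equations across logarithmic scales also appear in the work of Dunlap and Gu \cite{DG} on the planar stochastic heat equation. Our equation turns out to be a conservation law, whose stationary solutions are the fractional linear functions above. Its conserved quantity determines $\kappa$, and it also keeps the dual from growing. The critical spacing of the defects is the one known from perforated domains \cite{CM}.

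Two cases are left open. We do not know whether $\kappa=\infty$ can occur for strong selection, and we do not treat strong defects other than selection.

Section \ref{sec:results} defines the model and states the results. Section \ref{sec:prelim} contains duality and random walk estimates. The law at a single defect is proved in Section \ref{sec:local}, and the hydrodynamic limit in Section \ref{sec:hl}.

\section{Notation and Results}\label{sec:results}

\subsection{The voter model with a defect}
The state space is $\{0,1\}^{\Z^2}$, and $\mathbf 0,\mathbf 1$ are the constant configurations. We write $|x|$ for the Euclidean norm and $x\sim y$ for nearest neighbors. The voter rates are $c^0(x,\eta)=\sum_{y\sim x}1\{\eta(y)\ne\eta(x)\}$.

Fix a finite set $K\ni0$, and a finite set $B$ containing $K$ and all its neighbors. A \emph{defect} is a family of rates $c(x,\eta)\ge0$, $x\in K$, which depend only on $\eta|_B$ and vanish when $\eta$ is constant on $B$. For $x\notin K$ put $c=c^0$. The process $\eta_t$ has generator
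\[
\mc Lf(\eta)=\sum_{x\in\Z^2}c(x,\eta)\big(f(\eta^x)-f(\eta)\big),
\]
where $\eta^x$ is $\eta$ flipped at $x$. We write $\E_\rho$ for the expectation when $\eta_0$ has the product law of density $\rho$.

\begin{definition}
A defect is \emph{$\eps$-weak} if $|c(x,\eta)-c^0(x,\eta)|\le\eps$ for all $x,\eta$. It is \emph{selective} if
\[
c(x,\eta)=c^0(x,\eta)+(1-\eta(x))\sum_{y\in B\setminus\{x\}}s(x,y)\eta(y),\qquad x\in K,
\]
where $s(x,y)\ge0$ and $\|s\|:=\sum_{x,y}s(x,y)>0$.
\end{definition}

The basic selective example is the biased voter model whose bias is confined to $K$.

\subsection{Local equilibrium at a defect}
For $\kappa\in(0,\infty)$ let
\[
M_\kappa(\rho)=\frac{\kappa\rho}{\kappa\rho+1-\rho},
\]
and let $M_\infty=1$ on $(0,1]$. Let $\mathfrak a$ be the potential kernel of the simple random walk, normalized by $\mathfrak a(0)=0$ and $\mathfrak a(x)=1/4$ for $x\sim0$. Here is our first main result.

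\begin{theorem}\label{thm:local}
\begin{enumerate}[(i)]
\item There is $\eps_0=\eps_0(B)>0$ such that every $\eps_0$-weak defect has a constant $\kappa\in(0,\infty)$ with the following property. For each local function $f$ there are $C,\lambda>0$ such that, for $t\ge2$,
\[
\sup_{0\le\rho\le1}\Big|\E_\rho f(\eta_t)-M_\kappa(\rho)f(\mathbf 1)-\big(1-M_\kappa(\rho)\big)f(\mathbf 0)\Big|\le C(\log t)^{-\lambda}.
\]
\item Every selective defect has a constant $\kappa\in(1,\infty]$ such that, for each initial density $\rho\in(0,1)$, the law of $\eta_t$ converges to $M_\kappa(\rho)\delta_{\mathbf 1}+(1-M_\kappa(\rho))\delta_{\mathbf 0}$. As $\|s\|\to0$,
\begin{equation}\label{eq:first}
\kappa=1+\sum_{x,y}s(x,y)\,\mathfrak a(x-y)+o(\|s\|).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}[(i)]
\item In both cases, if $|x_t|=t^{\alpha/2+o(1)}$ with $\alpha\in[0,1]$, then
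\[
\E_\rho\,\eta_t(x_t)\to\alpha\rho+(1-\alpha)M_\kappa(\rho).
\]
\item Start coalescing simple random walks from a finite nonempty set, and let a particle at $x\in K$ also give birth at $y$ at rate $s(x,y)$. For each $j\ge1$, the probability that there are exactly $j$ particles at time $t$ converges to $\kappa^{-1}(1-\kappa^{-1})^{j-1}$.
\end{enumerate}
\end{corollary}

\subsection{Hydrodynamic limit}
Take a defect covered by Theorem \ref{thm:local} with $\kappa<\infty$. Place a translate of it at each \emph{center} $z_j=(0,j\ell_N)$, $j\in\Z$, where the integers $\ell_N$ satisfy
\[
\lim_{N\to\infty}\frac{2\pi N}{\ell_N\log N}=\theta\in(0,\infty).
\]
All other sites keep the voter rates. Fix a uniformly continuous $\rho_0:\R^2\to[0,1]$. Let $\eta^N_t$ be the process started from the product measure with marginals $\rho_0(x/N)$. Put $q_t(u)=(4\pi t)^{-1}e^{-|u|^2/4t}$.

\begin{definition}[Hydrodynamic equation]
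A continuous function $\rho:[0,\infty)\times\R^2\to[0,1]$ is a solution of
\begin{equation}\label{eq:pde}
\begin{cases}
\partial_t\rho=\Delta\rho,&u_1\ne0,\\
\partial^+_{u_1}\rho-\partial^-_{u_1}\rho=\theta\big(\rho-M_\kappa(\rho)\big),&u_1=0,\\
\rho(0,\cdot)=\rho_0,
\end{cases}
\end{equation}
if for all $t>0$ and $u\in\R^2$,
\[
\rho(t,u)=q_t*\rho_0(u)+\theta\int_0^t\!\!\int_\R q_{t-r}\big(u-(0,v)\big)\,\big[M_\kappa(\rho)-\rho\big]\big(r,(0,v)\big)\,dv\,dr.
\]
\end{definition}

\begin{theorem}\label{thm:hl}
Equation \eqref{eq:pde} has a unique solution $\rho$. For $t>0$ and $G\in C_c(\R^2)$,
\[
\frac1{N^2}\sum_{x\in\Z^2}\eta^N_{tN^2}(x)\,G(\tfrac xN)\longrightarrow\int_{\R^2}\rho(t,u)G(u)\,du\qquad\text{in probability}.
\]
Moreover, if $z^N$ are centers with $z^N/N\to u$, then the law of $\eta^N_{tN^2}(z^N+\cdot)$ converges to the mixture of $\delta_{\mathbf 1}$ and $\delta_{\mathbf 0}$ in which $\delta_{\mathbf 1}$ has weight $M_\kappa(\rho(t,u))$.
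\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Duality}
A \emph{rule} is a finite nonempty set $D$ together with a function $g:\{0,1\}^D\to\{0,1\}$ such that $g(\mathbf 0)=0$ and $g(\mathbf 1)=1$. Each site $x$ carries finitely many rules, each with its own Poisson clock. When a clock rings, $\eta(x)$ is replaced by $g(\eta|_D)$. Outside $K$ the rules are the four \emph{arrows}, which copy a neighbor at rate one. Inside $K$ we always have $D\subset B$.

For a selective defect we use the arrows and, at rate $s(x,y)$, the rule $\eta(x)\vee\eta(y)$. For an $\eps$-weak defect with $\eps\le1/2$, the function $c-(1-\eps)c^0$ takes values in $[0,5\eps]$ and vanishes when $\eta$ is constant on $B$. At $x\in K$ we then use arrows at rate $1-\eps$, and rules with $D=B$ of total rate at most $5\eps$. The latter flip $\eta(x)$ when this function exceeds a threshold.

Reading the clocks backwards gives the dual $\xi^A_r$, started from a finite set $A$. When a clock rings at an occupied site, the particle there is replaced by the set $D$. Particles at the same site coalesce. If $f$ depends only on $\eta|_A$, then
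\begin{equation}\label{eq:dual}
f(\eta_t)=\varphi_r\big(\eta_{t-r}|_{\xi^A_r}\big),\qquad 0\le r\le t.
\end{equation}
The pair $(\xi^A_r,\varphi_r)$ depends only on the last $r$ units of time, and its law does not depend on $t$.

We have $\xi^{A\cup A'}_r=\xi^A_r\cup\xi^{A'}_r$. Also, $\xi^{A\cup A'}$ can be coupled to lie in the union of \emph{independent} copies of $\xi^A$ and $\xi^{A'}$: let each particle use the clocks of the first copy that occupies its site. Replacing every $g$ by the maximum over $D$ gives the \emph{additive version} of the system, which has the same dual.

We write $n_t=|\xi^B_t|$. Unless stated otherwise, constants depend only on $B$ and on an upper bound for the rates of the clocks.

\subsection{Random walk estimates}
Let $Y$ jump to each neighbor at rate one. Let $p_t$ be its kernel and $H$ its hitting time of $K$. We use the following standard facts; see \cite[Chapters 4 and 6]{LL}. We have $p_t\le C/(1+t)$ and, for $t\ge2$,
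\begin{equation}\label{eq:green}
G_t(x):=\int_0^tp_r(x)\,dr=\frac1{4\pi}\log^+\frac{t}{1+|x|^2}+O(1).
\end{equation}
The harmonic measure $\hm$ of $K$ satisfies $\P_y(Y_H=k)=\hm(k)+O(\log|y|/|y|)$ as $|y|\to\infty$. For fixed $x\ne0$, the probability that $Y$ started at $x$ avoids $0$ until time $t$ is $(4\pi\mathfrak a(x)+o(1))/\log t$.

For large $T$ we use throughout the notation
\[
X=\log T,\quad h=X^{-1/2},\quad T'=T^{1+h},\quad L=e^{X^{1/4}},\quad m=\lfloor X^{1/100}\rfloor,\quad \delta=X^{-1/200}.
\]
If $T$ is replaced by any time in $[T/L^{10},T']$, then $h,L,m,\delta$ change by factors $1+o(1)$.

\begin{lemma}\label{lem:rw}
\begin{enumerate}[(a)]
\item $\P_x(H\le t)=\big(\log^+\frac{t}{1+|x|^2}+O(1)\big)/\log t$. This also holds when $K=\{0\}$.
\item For $w\le t/2$, the walk visits $K$ during $[t-w,t]$ with probability at most $C(1+w)/t$, whatever its starting point.
\item If $\sqrt T/L\le|x|\le L\sqrt T$, then $\P_x(H\le T'-T,\ Y_H=k)=h\hm(k)+O(hX^{-1/4})$.
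\end{enumerate}
\end{lemma}

\begin{proof}
The strong Markov property gives $G_t(x)/G_t(0)\le\P_x(H\le t)\le G_{2t}(x)/\min_KG_t$. This proves (a). Part (b) follows by estimating the time spent in $K$ during $[t-w,t+1]$.

For (c), the upper bound above shows that the disc of radius $X$ is hit before time $T'$ with probability at most $h+O(hX^{-1/4})$. From the rim of this disc, $Y_H=k$ has probability $\hm(k)+O(\log X/X)$. This gives the upper bound for each $k$. By (a), the sum over $k$ is $h+O(hX^{-1/4})$, and the lower bound follows.
\end{proof}

Let $Y^1,\dots,Y^n$ be independent walks, and put $Y^0\equiv0$. For $i,j\ge1$, the pair $\{i,j\}$ has an \emph{encounter} when $Y^i=Y^j$. The pair $\{0,i\}$ has an encounter when $Y^i\in K$. The \emph{distance} of a pair is $|Y^i-Y^j|$.

\begin{lemma}\label{lem:enc}
\begin{enumerate}[(a)]
\item A pair at initial distance at least $\sqrt T/L^7$ has an encounter before time $T'$ with probability at most $Ch$. If its initial distance lies in $[\sqrt T/L,L\sqrt T]$, it has an encounter before time $T'-T$ with probability $h+O(hX^{-1/4})$.
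\item Let two different pairs have initial distances at least $\sqrt T/L$. The probability that both distances are at most $\sqrt T/L^2$ at some common time is at most $CL^{-2}$. The probability that both pairs have an encounter before time $T'$ is at most $Ch^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem:rw}(a). In (b), the two differences together form an irreducible symmetric walk of finite range on $\Z^4$. Such a walk hits a ball of radius $r$ from distance $r'$ with probability at most $C(r/r')^2$. This proves the first claim. For the second, apply the strong Markov property at the first encounter, and then (a).
\end{proof}

\subsection{A rough bound on the dual}

\begin{lemma}\label{lem:rough}
For $t\ge2$ and $k\ge1$ we have $\E n_t^k\le C_k(\log t)^{6k}$. With probability at least $1-Ce^{-c\log^2t}$, the dual $\xi^B$ stays within distance $\sqrt t\log^2t$ of the origin up to time $t$.
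\end{lemma}

\begin{proof}
We may assume that $t$ is large. Add independent arrows inside $K$, so that the arrows define a system $\zeta$ of coalescing simple random walks on all of $\Z^2$. Start such a walk from each site of $B$ at time zero, and again at each ring of an original clock in $K$. Every dual particle lies on one of these walks, and has used only clocks outside $K$ since the start of that walk. Call the time since this start its age.

The number of rings is Poisson with mean at most $Ct$. Hence, off an event of probability $Ce^{-c\log^2t}$, the following holds for all $r\in[1,t]$: each of these walks stays in the disc $A_r$ of radius $\sqrt r\log^2t$ during its first $r$ units of time. This gives the second claim. The exceptional event contributes $O(1)$ to $\E n_t^k$, since $n_t$ is at most $|B|$ times one plus the number of rings.

Off this event, at most $C\log^4t$ particles have age less than one. The number with age in $[r,2r)$ is at most the number $Z$ of walks of $\zeta$ left at time $t$, when $\zeta$ is started from $A_r$ at time $t-r$. Coalescing walks started from all of $\Z^2$ have density at most $C\log(2+r)/r$ at time $r$ \cite{BG}. Therefore $\E Z\le C\log^5t$.

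Reveal the paths from $A_r$ one at a time, and count a path if it meets no earlier one. Given the first few paths, the others are coalescing walks until they hit these. So the conditional expectation of the remaining count is at most $\E Z$. By induction, $\E\binom Zk\le(\E Z)^k$. Summing the $L^k$ norms over dyadic $r$ completes the proof.
\end{proof}

\section{Local equilibrium at a defect}\label{sec:local}

\subsection{Proof outline}
For $f:\{0,1\}^B\to[0,1]$ put $F^f_t(\rho)=\E_\rho f(\eta_t)$. We write $F^k_t$ when $f=\eta(k)$, and set $\bar F_t=\sum_k\hm(k)F_t^k$. Let
\[
R(t)=(1+t)^{1/4}\,\E\sum_{x\in\xi^B_t}(1+|x|)^{-1/2}.
\]
A system of rules is \emph{$\Lambda$-tame up to $t_*$} if $\E n_t\le\Lambda$ and $R(t)\le\Lambda$ for all $t\le t_*$. We treat two cases together.
\begin{itemize}
\item[(T)] The system is $\Lambda$-tame up to $t_*$, the function $f$ is arbitrary, and $\rho\in[0,1]$. Constants may depend on $\Lambda$, but not on $t_*$.
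\item[(S)] The defect is selective, $t_*=\infty$, and $\rho\in[\delta/2,1]$. The function $f$ is an average of functions $f_A=\max_{x\in A}\eta(x)$ with $\emptyset\ne A\subset B$.
\end{itemize}

\begin{proposition}\label{prop:step}
In both cases, for large $T\le t_*$,
\begin{equation}\label{eq:slow}
|F^f_t-F^f_T|\le Cm^2h\qquad\text{for }T/L^{10}\le t\le T'.
\end{equation}
If $T'\le t_*$, then
\begin{equation}\label{eq:step}
F^f_{T'}=F^f_T+h\Big[\tfrac12\rho(1-\rho)\,\partial_\rho^2+(\bar F_T-\rho)\,\partial_\rho\Big]F^f_T+O(hX^{-1/5}).
\end{equation}
For $j\le4$ we have $|\partial_\rho^jF^f_t|\le C$ in case (T), for $t\le t_*$, and $|\partial_\rho^jF^f_t|\le C\delta^{-j}$ in case (S).
\end{proposition}

We prove this in Subsections \ref{ss:geo} and \ref{ss:step}. To put it in differential form, fix a large $T_0$. Let $T_{j+1}=T_j'$ and $\tau_j=\log\log T_j$, so that $\tau_{j+1}-\tau_j=\log(1+h)$ with $h=h(T_j)$. Let $U^f(\tau,\rho)$ interpolate the functions $F^f_{T_j}$ linearly in $\tau$, and let $U$ do the same for $\bar F$. Primes on functions denote derivatives in $\rho$.

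By \eqref{eq:slow}, the bound on the fourth derivative and interpolation, $F^f_{T_{j+1}}-F^f_{T_j}$ has $C^2$ norm $O\big((m^2h\delta^{-4})^{1/2}\big)=O(X^{-1/5})$. Hence \eqref{eq:step} gives
\begin{equation}\label{eq:lin}
\partial_\tau U^f=\tfrac12\rho(1-\rho)(U^f)''+(U-\rho)(U^f)'+O(e^{-\tau/5}).
\end{equation}
This holds on $[0,1]$ in case (T), and on $[e^{-\tau/200},1]$ in case (S). For $U$ itself, the equation is a conservation law:
\begin{equation}\label{eq:cons}
\partial_\tau U=\tfrac12\,\partial_\rho\mc J+O(e^{-\tau/5}),\qquad \mc J=\rho(1-\rho)U'-U(1-U).
\end{equation}
The current $\mc J$ vanishes when $U=M_\kappa$.

In Subsection \ref{ss:flow} we deduce from \eqref{eq:cons} that $U$ converges to some $M_\kappa$. In Subsection \ref{ss:tame} we use the same equation to prove that weak defects are tame for all time. Formula \eqref{eq:first} is proved in Subsection \ref{ss:first}.

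\subsection{Shape and size of the dual}\label{ss:geo}
A set $A\not\ni0$ is \emph{$T$-regular} if all distances between distinct points of $A\cup\{0\}$ lie in $[\sqrt T/L,L\sqrt T]$. A set is \emph{$T$-crowded} if it contains $m$ points at mutual distances at least $\sqrt T/L$.

\begin{lemma}\label{lem:shape}
Start the dual from a nonempty subset of $B$, and let $T\le t_*$ be large. In case (T), $\xi_T$ is $T$-regular with probability at least $1-CL^{-1/5}$. In case (S), with probability at least $1-CX^{-5}$, it is either $T$-regular with at most $m$ points or $T$-crowded.
\end{lemma}

\begin{proof}
Put $w_j=X^{20j}\,T/L$. Let $V$ be the event that the dual visits $K$ during $[T-w_0,T]$. Off $V$, the particles are coalescing simple random walks during this interval. The bound $p_{w_0}\le C/w_0$ and Lemma \ref{lem:rough} therefore give
\[
\P(V^c,\ \xi_T\text{ is not regular})\le CX^{12}/L.
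\]

In case (T), the bound on $R(T-w_0)$ shows that the expected number of particles within distance $X^2\sqrt{w_0}$ of the origin at time $T-w_0$ is at most $CXL^{-1/4}$. The other particles reach $K$ by time $T$ with probability at most $Ce^{-cX^2}$. Hence $\P(V)\le CL^{-1/5}$.

In case (S), a regular set with more than $m$ points is crowded. So it suffices to show that $\xi_T$ is crowded on $V$, up to an event of probability $CX^{-5}$. For $j\le2m$ we have $w_{j+1}\le T/2$.

Suppose that $V$ occurs but $K$ is not visited during $I_j=[T-w_{j+1},T-w_j]$. Then a particle present at time $T-w_{j+1}$ performs a simple random walk which visits $K$ during $[T-w_j,T]$. By Lemmas \ref{lem:rw}(b) and \ref{lem:rough}, this has probability at most $CX^{6-20}$. We may thus assume that $K$ is visited during every $I_j$.

From the first visit in $I_j$, follow the arrows. This gives a simple random walk. It stays in the dual, because selective rules do not remove particles. With probability $1-O(X^{-6})$, its distance from the origin at time $T$ lies in $[X^{-3}\sqrt{w_j},\,X^2\sqrt{w_{j+1}}]$. For even $j$ these intervals are more than $\sqrt T/L$ apart. So $\xi_T$ is crowded.
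\end{proof}

\begin{lemma}\label{lem:mom}
In case (T), $\E n_t^4\le C$ for all $t\le t_*$.
\end{lemma}

\begin{proof}
We may assume that $t_*<\infty$. Let $\mu_j=\max_{t\le t_*}\E n_t^j$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\mu_j\le\Lambda^{(4-j)/3}\mu_4^{(j-1)/3},\qquad 1\le j\le4.
\end{equation}
Let $T'\le t_*$ be large, and condition on a regular value of $\xi^B_T$ with $n$ points. We dominate the next $T'-T$ units of time as follows. Run independent walks $Y^1,\dots,Y^n$ from these points. Remove a walk when it meets a walk of lower index that is still present. When a walk hits $K$, replace it by an independent copy of $\xi^B$. By the coupling of Section \ref{sec:prelim}, the dual lies in the union of the resulting particles.

Fix an integer $q\ge4$, and form $\lfloor n/q\rfloor$ disjoint groups of $q$ walks. Call a group good if its walks have exactly one encounter, among themselves or with $K$, and this encounter is a meeting. At least one walk of each good group is removed. Let $\ell$ be the number of good groups. By Lemma \ref{lem:enc}, $\E\ell\ge qnh/10$ if $n\ge q$ and $T$ is large in terms of $q$. Moreover,
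\[
n_{T'}\le n-\ell+J,\qquad J=\sum_{i\le n}1\{Y^i\text{ hits }K\text{ by time }T'-T\}\,Z_i .
\]
Here the $Z_i$ are the final sizes of the copies of $\xi^B$, which we attach to all first hits, including those of removed walks. The summands of $J$ are independent, and their $j$-th moments are at most $2h\mu_j$.

Now $(n-\ell+J)^4\le n^4-\ell n^3+\big[(n+J)^4-n^4\big]$. The conditional mean of the bracket is at most a sum of boundedly many terms
\[
n^{4-j}\prod_{i=1}^r(2hn\mu_{j_i}),\qquad r\ge1,\quad j_1+\dots+j_r=j\le4.
\]
By \eqref{eq:holder}, the expectation of such a term over $\xi^B_T$ is at most $(2h\Lambda)^r\mu_4$.

If $\xi^B_T$ is not regular, Minkowski's inequality gives $\E[n_{T'}^4\mid\xi_T^B]\le n_T^4\mu_4$. By Lemmas \ref{lem:rough} and \ref{lem:shape},
\[
\E[n_T^4;\ \xi^B_T\text{ is not regular}]\le CX^{24}L^{-1/10}\le h.
\]
Altogether, with an absolute constant $C_0$,
\[
\E n_{T'}^4\le\Big(1-\frac{qh}{10}\Big)\mu_4+\frac{qh}{10}(q^4+1)+(C_0\Lambda+1)h\mu_4 .
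\]
Choose $q\ge10(C_0\Lambda+2)$. If the maximum defining $\mu_4$ is attained at a large time $T'$, this gives $\mu_4\le q(q^4+1)/10$. Otherwise Lemma \ref{lem:rough} bounds $\mu_4$.
\end{proof}

\subsection{One step of the flow}\label{ss:step}

\begin{proof}[Proof of Proposition \ref{prop:step}]
By linearity, we may take $f=f_A$ in case (S). Let $\Phi_t$ be the multilinear extension of the function $\varphi_t$ in \eqref{eq:dual}, and put $P_t(\rho)=\Phi_t(\rho,\dots,\rho)$. Then $F^f_t=\E P_t$ and $|P_t^{(j)}|\le(2n_t)^j$. In case (S) we have $P_t=1-(1-\rho)^{|\xi^A_t|}$. The derivative bounds follow from these facts and Lemma \ref{lem:mom}. In case (S), both $(1-\rho)^{m/2}$ and $\sup_{n\ge m}n^2(1-\rho)^{n-2}$ are smaller than any power of $1/X$.

\emph{Proof of \eqref{eq:slow}.} Condition on the dual at time $t_1=\min(t,T)$. Suppose that it is regular with $n$ points. By Lemma \ref{lem:enc}(a), there is no encounter up to time $T'$ with probability $1-O(n^2h)$. Without an encounter, the inputs of $\varphi_{t_1}$ are read at distinct sites of $\eta_0$, so they are independent Bernoulli($\rho$) variables. Suppose instead that the dual is crowded, in case (S). Then $m$ of the walks along the arrows stay distinct with probability $1-O(m^2h)$, and the conditional mean of $f$ is $1-O(m^2h)$ at both times. Lemmas \ref{lem:shape} and \ref{lem:mom} now give \eqref{eq:slow}.

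\emph{Proof of \eqref{eq:step}.} Condition on $(\xi_T,\varphi_T)$, and write $\Phi=\Phi_T$ and $P=P_T$. First let $\xi_T$ be regular with $n$ points, where $n\le m$ in case (S). Let the particles follow independent walks up to the first encounter. By Lemma \ref{lem:enc}(b), up to an error $O(n^4h^2)$ we may discard the event that the walks have two encounters, and the event that two pairs are simultaneously within distance $\sqrt T/L^2$. Three possibilities remain during the next $T'-T$ units of time.

\begin{enumerate}[(1)]
\item \emph{There is no encounter.} The conditional mean of $f(\eta_{T'})$ is then $P(\rho)$.

\item \emph{Walks $i$ and $j$ meet.} This has probability $h+O(hX^{-1/4}+n^4h^2)$. Two inputs are identified, so the conditional mean is $P+\rho(1-\rho)\,\partial_i\partial_j\Phi$, with derivatives taken at $(\rho,\dots,\rho)$.

\item \emph{Walk $i$ hits $K$ at $k$.} By Lemma \ref{lem:rw}(c), this has probability $h\hm(k)+O(hX^{-1/4}+n^4h^2)$. Put $t_1=T/L^{10}$. By Lemma \ref{lem:rw}(b), we may assume that at least $t_1$ units of time remain. At the moment of the hit, the other walks are more than $\sqrt T/L^2$ from the origin and from each other.

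Run the dual for a further time $t_1$. By Lemma \ref{lem:rough}, with overwhelming probability the descendants of walk $i$ evolve as an independent copy of $\xi^{\{k\}}$, and the other walks move by at most $X^2\sqrt{t_1}$. Suppose that this copy is $t_1$-regular with $n'$ points, where $n'\le m$ in case (S). Then all $n-1+n'$ particles are at least $\sqrt T/L^7$ from the origin and from each other. They have no further encounter with probability $1-O((n+n')^2h)$. In that event they read independent Bernoulli($\rho$) variables.

In case (S) the copy may instead be crowded. Then the true conditional mean is $1-O(m^2h)$, and so is the mean computed with independent inputs.

We average over the copy, using Lemmas \ref{lem:shape} and \ref{lem:mom}. Up to an error $O((n+m)^2h)$, the $i$-th input of $\varphi_T$ acts as a Bernoulli variable with parameter $F^k_{t_1}(\rho)$, independent of the others. By \eqref{eq:slow}, the conditional mean of $f(\eta_{T'})$ is therefore
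\[
P+(F^k_T-\rho)\,\partial_i\Phi+O\big((n+m)^2h\big).
\]
\end{enumerate}

Since $P'=\sum_i\partial_i\Phi$ and $P''=2\sum_{i<j}\partial_i\partial_j\Phi$, summing the three contributions gives
\begin{equation}\label{eq:cond}
\E_\rho\big[f(\eta_{T'})\mid\xi_T,\varphi_T\big]=P+h\big[\tfrac12\rho(1-\rho)P''+(\bar F_T-\rho)P'\big]+O\big(n^2hX^{-1/4}+(n+m)^4h^2\big).
\end{equation}
The mean of the error is $O(hX^{-1/5})$. This follows from Lemma \ref{lem:mom} in case (T), and from $n\le m$ in case (S).

Next let $\xi_T$ be crowded, in case (S). By Lemma \ref{lem:enc}(b), at least $m-1$ particles remain at time $T'$ with probability $1-O(m^4h^2)$. So the left side of \eqref{eq:cond} and the main terms on its right side both equal $1+O(m^4h^2)$. Finally, by Lemma \ref{lem:shape}, the remaining values of $\xi_T$ contribute $O(X^{-4})$ to either side.
\end{proof}

\subsection{Convergence of the flow}\label{ss:flow}
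Below, $\|\cdot\|$ denotes the supremum norm in $\rho$.

\begin{lemma}\label{lem:max}
Let $a(\tau)\in[0,1/2]$ be continuous and nonincreasing. On the region $\tau_0\le\tau\le\tau_*$, $a(\tau)\le\rho\le1$, let $w$ be continuous, $C^2$ in $\rho$ and piecewise $C^1$ in $\tau$. Suppose that
\[
\big|\partial_\tau w-\tfrac12\rho(1-\rho)w''-bw'\big|\le e(\tau),\qquad -\tfrac1{16}-\Gamma(1-\rho)\le b\le\tfrac1{16}+\Gamma\rho,
\]
and that $|w|\le e(\tau)$ at $\rho=a(\tau)$ and at $\rho=1$. Then there are $C$ and $\lambda\in(0,1/10)$, depending only on $\Gamma$, such that
\[
\|w(\tau_*)\|\le Ce^{-\lambda\tau_*}\Big(e^{\lambda\tau_0}\|w(\tau_0)\|+\sup_{\tau_0\le\tau\le\tau_*}e^{\lambda\tau}e(\tau)\Big).
\]
\end{lemma}

\begin{proof}
For $0<\rho\le1/2$ put
\[
y(\rho)=4\int_\rho^{1/2}(v/\rho)^{1/4}e^{4\Gamma(v-\rho)}\,\frac{dv}v .
\]
Then $0\le y\le C\rho^{-1/4}$, $y'<0$, and $\frac14\rho y'+(\frac1{16}+\Gamma\rho)y=-1$. The function $\psi(\rho)=1+\int_0^{\min(\rho,1-\rho)}y$ is bounded and is $C^2$ on $(0,1)$. It satisfies $\frac12\rho(1-\rho)\psi''+b\psi'\le-1$. For $\lambda\le1/(2\|\psi\|)$ it follows that
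\[
\big(\partial_\tau-\tfrac12\rho(1-\rho)\partial_\rho^2-b\,\partial_\rho\big)\,e^{-\lambda\tau}\psi\ge\tfrac12e^{-\lambda\tau}.
\]
Compare $\pm w$ with a multiple of $e^{-\lambda\tau}\psi$, using the maximum principle.
\end{proof}

Define
\[
D(\tau)=\int_0^1(1-U)\,d\rho,\qquad D_\kappa=\int_0^1(1-M_\kappa)\,d\rho,\qquad w_\kappa(\tau,\rho)=\int_\rho^1(M_\kappa-U)\,dv.
\]
The map $\kappa\mapsto D_\kappa$ is a decreasing bijection from $(0,\infty)$ onto $(0,1)$. Note that $U(\tau,1)=1$, so $\mc J(\tau,1)=0$. Integrating \eqref{eq:cons} gives
\begin{equation}\label{eq:w}
\partial_\tau w_\kappa=\tfrac12\rho(1-\rho)w_\kappa''+\tfrac12(U+M_\kappa-1)\,w_\kappa'+O(e^{-\tau/5}).
\end{equation}
The drift in \eqref{eq:w} lies between $-(1-M_\kappa)/2$ and $M_\kappa/2$, so Lemma \ref{lem:max} applies to it.

\subsubsection*{Tame systems}
In case (T) the current also vanishes at $\rho=0$. Hence
\begin{equation}\label{eq:mass}
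|\partial_\tau D|\le Ce^{-\tau/5}.
\end{equation}
Let $t_*=\infty$. Then $D$ converges. Its limit lies in $(0,1)$, because $U$ is uniformly Lipschitz with $U(\tau,0)=0$ and $U(\tau,1)=1$. Write this limit as $D_\kappa$.

We have $w_\kappa(\tau,1)=0$ and $w_\kappa(\tau,0)=O(e^{-\tau/5})$. By Lemma \ref{lem:max}, $\|w_\kappa\|\le Ce^{-\lambda\tau}$. Since $w_\kappa''$ is bounded, $\|U-M_\kappa\|=\|w_\kappa'\|\le Ce^{-\lambda\tau/2}$.

The function $U^f-f(\mathbf 1)U-f(\mathbf 0)(1-U)$ solves \eqref{eq:lin} and vanishes at both ends of $[0,1]$. The drift $U-\rho$ lies between $-C(1-\rho)$ and $C\rho$. So this function also decays exponentially in $\tau$. By \eqref{eq:slow}, the same holds between the times $T_j$. This proves the estimate of Theorem \ref{thm:local}(i) for a system that is tame for all time, when $f$ depends only on $\eta|_B$.

For a general local $f$ we enlarge $B$. This preserves tameness. Indeed, the dual started from any point is a single walk until time $H$, and afterwards lies in a copy of $\xi^B$. Moreover, $\E_x[(1+t-H)^{-1/4};H\le t]\le Ct^{-1/4}$ by Lemma \ref{lem:rw}(b).

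\subsubsection*{Selective defects}
In case (S), $U$ is nondecreasing in $\rho$, and $U\ge\rho$. We have no equation near $\rho=0$, so \eqref{eq:mass} is not available. We claim that $D$ converges nevertheless.

Fix $\beta\in(0,1/4)$. Suppose that $D\ge2\beta$ on an interval $[\sigma,\sigma']$ of length at most one, with $\sigma$ large. By monotonicity, $1-U\ge\beta$ for $\rho\le\beta$ during this interval. Let $a=e^{-\sigma/200}$, and consider the probability density
\[
\phi(\rho)=\frac{Z\rho^{-1-\beta}}{1-\rho}\quad\text{on }[a,\beta].
\]
Its normalizing constant satisfies $Z\le C_\beta a^\beta$. Integration by parts gives
\[
\int\mc J\phi\,d\rho=Z\big[\rho^{-\beta}U\big]_a^\beta+\int U\big(\beta(1-\rho)-(1-U)\big)\phi\,d\rho\le C_\beta a^\beta .
\]
Put $W(\tau,\rho)=\int_\rho^1(1-U)$. Then $\partial_\tau W=\frac12\mc J+O(e^{-\tau/5})$ on $[a,1]$, and $|D-\int W\phi|\le\int\rho\phi\le C_\beta a^\beta$. Therefore
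\[
D(\sigma')\le D(\sigma)+C_\beta e^{-\beta\sigma/200}.
\]
These errors are summable over consecutive unit intervals. So at late times $D$ cannot cross upwards any fixed interval of positive levels. This proves the claim.

If $D\to0$, put $\kappa=\infty$. Then $F^k_t\to1$ on $(0,1]$ whenever $\hm(k)>0$. The walk along the arrows from any $x$ hits such a site $k$ almost surely. Hence $\E_\rho\eta_t(x)\to1$ for all $x$.

Otherwise $D\to D_\kappa$ for some $\kappa\in[1,\infty)$. Lemma \ref{lem:max} with $a(\tau)=e^{-\tau/200}$ gives $w_\kappa\to0$. By monotonicity and \eqref{eq:slow}, $\bar F_t\to M_\kappa$ pointwise. Since $1-F^k_t(\rho)=\E(1-\rho)^{|\xi^{\{k\}}_t|}$, the variables $|\xi^{\{k\}}_t|$ are tight when $\hm(k)>0$. As $\|s\|>0$, the dual started from $k$ contains $B$ at time one with positive probability. So $n_t$ is tight as well.

Tightness has two consequences. First, $U\le\frac1{16}+\Gamma\rho$ for some $\Gamma$. Second, $U^{f_A}$ and $U$ tend to zero at $\rho=a(\tau)$. Applying Lemma \ref{lem:max} to \eqref{eq:lin} gives $U^{f_A}-U\to0$. Thus
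\begin{equation}\label{eq:void}
\P_\rho(\eta_t=0\text{ on }A)\to1-M_\kappa(\rho)
\end{equation}
for every nonempty $A\subset B$. Since $B$ can be enlarged at will, this proves the convergence in Theorem \ref{thm:local}(ii).

\subsection{Weak defects are tame}\label{ss:tame}
The following lemma completes the proof of Theorem \ref{thm:local}(i).

\begin{lemma}\label{lem:tame}
There are $\eps_0>0$ and $\Lambda$, depending only on $B$, such that every $\eps_0$-weak defect is $\Lambda$-tame for all time.
\end{lemma}

\begin{proof}
Tameness concerns only the dual, so we work with the additive version. Let $R_0$ be a large constant depending on $B$. Let $t_*$ be the first time at which $\E n_t=2|B|$ or $R(t)=R_0$, and suppose that $t_*<\infty$.

For the voter model, $n_t\le|B|$ and $R(t)\le C|B|$. Given any $T_0$, we can therefore take $\eps_0$ so small that $t_*>T_0$. Case (T) applies up to $t_*$, with constants depending only on $B$.

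\emph{The bound on $R$.} Write $t=t_*$, and condition on $\xi^B_{t/2}$. A particle at $x$ performs a simple random walk until time $H$. After that, its descendants lie in a copy of $\xi^B$. Its expected contribution to $\sum_{y\in\xi^B_t}(1+|y|)^{-1/2}$ is thus at most
\[
Ct^{-1/4}+R_0\,\E_x\big[(1+t/2-H)^{-1/4};\ H\le t/2\big].
\]
Split this expectation at $H=t/2-t/\log t$. Apply Lemma \ref{lem:rw}(a) to the first part, and Lemma \ref{lem:rw}(b) on unit intervals to the second. The expectation is then at most
\[
Ct^{-1/4}(\log t)^{-3/4}\big(1+t^{1/4}(1+|x|)^{-1/2}\big).
\]
Summing over the particles gives
\[
R(t_*)\le C_1|B|+C_1R_0(|B|+R_0)(\log T_0)^{-3/4},
\]
where $C_1$ depends only on $B$. Take $R_0>2C_1|B|$, and then $T_0$ large. We obtain $R(t_*)<R_0$.

\emph{The bound on $\E n_t$.} Let $f=f_B$, so that $\E n_t=(F^f_t)'(0)$. Fix a small $\beta>0$. Choose $T_0$ so large that $e^{-\tau_0/5}<\beta$, and that the voter dual started from $B$ is a single particle at time $T_0$ with probability at least $1-\beta$. For small $\eps_0$, both $U(\tau_0,\cdot)$ and $U^f(\tau_0,\cdot)$ are then within $2\beta$ of the identity.

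By \eqref{eq:mass}, $|D-D_1|\le C\beta$ up to the last $\tau_j$ with $T_j\le t_*$. Apply Lemma \ref{lem:max} to $w_1$ and to $U^f-U$. Up to that time, it gives
\[
\|U-\rho\|\le C\beta^{1/2},\qquad\|U^f-U\|\le C\beta .
\]
By \eqref{eq:slow}, $\|F^f_{t_*}-\rho\|\le C\beta^{1/2}$. The second derivative of $F^f_{t_*}$ is bounded, so $|\E n_{t_*}-1|\le C\beta^{1/4}$. Here $C$ depends only on $B$. For small $\beta$ we get $\E n_{t_*}<2|B|$.

The two bounds contradict the definition of $t_*$.
\end{proof}

\subsection{The constant for weak selection}\label{ss:first}

\begin{proof}[Proof of \eqref{eq:first}]
Let $\eps=\|s\|$ and $\gamma=\sum s(x,y)\mathfrak a(x-y)$, which is of order $\eps$. Choose $T$ so that $X=\log T=\eps^{-6}$. Put
\[
a_x(t)=\sum_ys(x,y)\,\P_\rho\big(\eta_t(x)=0,\ \eta_t(y)=1\big),\qquad a=\sum_{x\in K}a_x .
\]
Let $a^0(t)$ be the same expression, with probabilities computed for the voter model. By duality, $a^0(t)\le C\eps/\log(2+t)$, and
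\[
a^0(t)=\big(4\pi\gamma\rho(1-\rho)+o(\eps)\big)/\log t\qquad\text{as }t\to\infty.
\]

In the voter model, a flip at $x'$ changes the probability of $\{\eta(x)=0,\eta(y)=1\}$ after a time $r$ only if the two dual walks have not met and one of them ends at $x'$. By the Markov property at time $r/2$, this has probability at most $C/((2+r)\log(2+r))$. Duhamel's formula therefore gives
\[
|a(t)-a^0(t)|\le C\eps\int_0^t\frac{a(t-r)\,dr}{(2+r)\log(2+r)}.
\]
Since $\eps\log X\to0$, taking the supremum of $a(t)\log(2+t)$ over $t\le T$ shows that it is $O(\eps)$. Substituting this bound, we find that $a(t)-a^0(t)=o(\eps)/\log(2+t)$ on $[0,T]$. As $p_r(k-x)\sim1/(4\pi r)$, we conclude that, uniformly in $\rho$,
\[
F^k_T(\rho)-\rho=\sum_{x\in K}\int_0^Tp_r(k-x)\,a_x(T-r)\,dr=\gamma\rho(1-\rho)+o(\eps).
\]

The defect is $\eps$-weak. So Lemma \ref{lem:tame} and \eqref{eq:mass} apply with uniform constants, and we may take $T_0=T$. Hence $D_\kappa=\frac12-\frac\gamma6+o(\eps)+O(\eps^{6/5})$. On the other hand, $D_\kappa=\frac12-\frac{\kappa-1}6+O((\kappa-1)^2)$. This proves \eqref{eq:first}.
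\end{proof}

By the basic coupling, $\kappa$ is nondecreasing in $s$. So \eqref{eq:first} implies that $\kappa>1$ for every selective defect, and Theorem \ref{thm:local} is proved.

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma \ref{lem:rw}(a), the walk from $x_t$ hits $K$ before time $t/2$ with probability tending to $1-\alpha$. It avoids $K$ until time $t$ with probability tending to $\alpha$. This gives (i). For (ii), \eqref{eq:void} says that $\E z^{|\xi^A_t|}\to z/(\kappa-(\kappa-1)z)$ for $0<z<1$, the limit being zero if $\kappa=\infty$.
\end{proof}

\section{Hydrodynamic limits}\label{sec:hl}

\subsection{Proof outline}
We use three facts about a single defect, all proved in Section \ref{sec:local}. They hold as $T\to\infty$, for every finite nonempty starting set $A$.
\begin{itemize}
\item The set $\xi^A_T$ is $T$-regular with probability tending to one. In the selective case this holds because tightness excludes crowded sets.
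\item Its size converges in law to a geometric distribution $\mathfrak g$ with finite mean. For a weak defect, this follows from Subsection \ref{ss:flow} applied to the additive version.
\item We have $F^k_T\to M_\kappa$ uniformly on $[0,1]$.
\end{itemize}

Let $W$ be the Brownian motion with generator $\Delta$. Let $\mathsf L$ be its local time on $\{u_1=0\}$, normalized so that
\[
\mc G\psi(t,u):=\int_0^\infty\!\!\int_\R\psi\big(t+r,(0,v)\big)\,q_r\big(u-(0,v)\big)\,dv\,dr=\E_u\int_0^\infty\psi(t+r,W_r)\,d\mathsf L_r .
\]
Let $\sigma$ be the time at which $\theta\mathsf L$ exceeds an independent exponential variable of mean one. By the Feynman--Kac formula, \eqref{eq:pde} is equivalent to
\begin{equation}\label{eq:fk}
\rho(t,u)=\E_u[\rho_0(W_t);\ \sigma>t]+\E_u\big[M_\kappa\big(\rho(t-\sigma,W_\sigma)\big);\ \sigma\le t\big].
\end{equation}
The right side preserves continuous functions with values in $[0,1]$. It is a contraction on short time intervals, since $\P_u(\sigma\le t)\le C\sqrt t$. So the solution exists and is unique.

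Call sequences $x^N_1,\dots,x^N_k$ \emph{separated} if their mutual distances and their distances to the centers are all at least $N^{1-o(1)}$.

\begin{proposition}\label{prop:chaos}
Let $x^N_1,\dots,x^N_k$ be separated. Suppose that $x_i^N/N\to u_i$, where the $u_i$ need not be distinct, and that $t_N\to t>0$. Then the variables $\eta^N_{t_NN^2}(x_i^N)$ converge in law to independent Bernoulli variables with parameters $\rho(t,u_i)$.
\end{proposition}

The cases $k=1,2$ and dominated convergence give the first two moments of the empirical measure, and hence the law of large numbers in Theorem \ref{thm:hl}.

For the last statement of the theorem, take a local function near $z^N$. Run its dual for a time $T=N^{2-o(1)}$ such that $\sqrt T\log^2T=o(\ell_N)$. By Lemma \ref{lem:rough}, with probability tending to one it meets only one defect. It ends in a separated set of tight size, whose points divided by $N$ tend to $u$. Proposition \ref{prop:chaos} and Theorem \ref{thm:local} then give the claim.

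\subsection{Hitting the membrane}

\begin{lemma}\label{lem:hit}
Let $Y$ start from a separated sequence $x^N$ with $x^N/N\to u$. Let $H_N$ be its hitting time of the translates of $K$. On bounded time intervals, $(H_N/N^2,Y_{H_N}/N)$ converges in law to $(\sigma,W_\sigma)$. If $t_N\to t>0$, the law of $Y_{t_NN^2}/N$ on $\{H_N>t_NN^2\}$ converges to the law of $W_t$ on $\{\sigma>t\}$.
\end{lemma}

\begin{proof}
From a translate of $K$, the walk reaches its center within time $N$ with probability tending to one. We may therefore let $H_N$ be the hitting time of the centers. Let $\psi$ be bounded, uniformly continuous, and zero for large times. Put
\[
\mc G_N\psi(t,x)=\frac{2\pi}{\log N}\sum_j\int_0^\infty\psi\big(t+\tfrac r{N^2},\tfrac{z_j}N\big)\,p_r(x-z_j)\,dr .
\]
Fix a small $\gamma>0$. By the local central limit theorem, the centers at distance more than $\gamma N$ from $x$ give a Riemann sum of mesh $\ell_N/N$. By \eqref{eq:green}, the remaining centers contribute $O(\gamma\log(1/\gamma))+o(1)$, apart from the nearest one. The nearest center contributes $o(1)$ if $x=x^N$, and $\psi(t,x/N)+o(1)$ if $x$ is itself a center. Consequently,
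\[
\mc G_N\psi(0,x^N)\to\theta\,\mc G\psi(0,u),\qquad \mc G_N\psi(t,z_j)=(\psi+\theta\,\mc G\psi)(t,z_j/N)+o(1),
\]
the second uniformly in $t$ and $j$.

The strong Markov property gives $\mc G_N\psi(0,x^N)=\E\,\mc G_N\psi(H_N/N^2,Y_{H_N})$. So every limit point $\mu$ of the hitting law satisfies
\[
\mu(\psi+\theta\,\mc G\psi)=\theta\,\mc G\psi(0,u).
\]
The law of $(\sigma,W_\sigma)$ satisfies the same identity, as one sees by splitting $\int\psi\,d\mathsf L$ at time $\sigma$. The operator $\mc G$ is of Volterra type, with kernel of order $r^{-1/2}$. Thus $1+\theta\mc G$ is invertible on our class of test functions, and the identity determines $\mu$. This proves the first claim.

For the second claim, subtract from the law of $Y_{t_NN^2}/N$ the part coming from $\{H_N\le t_NN^2\}$. This part converges by the first claim and the strong Markov property.
\end{proof}

\subsection{Asymptotic independence}

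\begin{proof}[Proof of Proposition \ref{prop:chaos}]
Consider a branching Brownian motion started from $\mathbf u=(u_1,\dots,u_k)$. Each particle moves as $W$. At its own time $\sigma$ it is replaced by a random number of particles, with law $\mathfrak g$. The mean of $\mathfrak g$ is finite and $\sup_u\P_u(\sigma\le t)\le C\sqrt t$. So there are finitely many branchings in bounded time.

Let $\pi_j(t,\mathbf u)$ be the probability of at least $j$ branchings before time $t$. Let $d_N$ be the total variation distance between the two laws in the proposition. We prove by induction on $j$ that
\begin{equation}\label{eq:ind}
\limsup_{N\to\infty}d_N\le\pi_j(t,\mathbf u),
\end{equation}
for all $k$ and $t$ and all admissible sequences, including subsequences. This suffices, since $\pi_j\to0$. The case $j=0$ is trivial.

Run the dual from $x^N_1,\dots,x^N_k$. Let $S_N$ be the first time at which a particle hits a translate of $K$. By Lemma \ref{lem:rw}(a), with probability tending to one the underlying independent walks do not meet before time $t_NN^2$. By Lemma \ref{lem:hit}, the time $S_N/N^2$, the index of the hitting walk and the rescaled positions converge jointly to the corresponding quantities at the first branching time $S$. On $\{S_N>t_NN^2\}$ the final positions converge in the same way. On this event the $k$ values are independent, with parameters given by $\rho_0$ at these positions.

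Suppose now that walk $i$ hits at time $S_N\le t_NN^2$. We claim that the other walks are then separated, in probability. Fix $\gamma>0$. At any given time, such a walk is within $N^{1-\gamma}$ of the centers with probability $o(1)$, uniformly in that time. Indeed, before time $N^{2-\gamma}$ it has not moved far enough, and afterwards its first coordinate is spread over a length at least $N^{1-\gamma/2}$. The same argument applies to the difference of two walks. The hitting time of walk $i$ is independent of the other walks, so the claim follows.

We can therefore choose $T=N^{2-o(1)}$ such that $\sqrt T\log^2T$ is negligible, in probability, compared with these separations and with $\ell_N$. Run the dual for a further time $T$. With probability tending to one, the descendants of walk $i$ evolve as the dual of a single defect, independently of the other walks. All particles are separated at the end of this period. The rescaled configuration converges in law to the branching Brownian motion just after time $S$.

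The values read by these particles are independent of the clocks used so far. Replace them by independent Bernoulli variables, with parameters $\rho(t-S_N/N^2,\cdot)$ evaluated at the rescaled positions of their ancestors at time $S_N$. We bound the error by Skorokhod's representation theorem, the induction hypothesis and Fatou's lemma. In the limit it is at most
\[
\E\big[\pi_j(t-S,\ \text{configuration just after }S);\ S\le t\big]=\pi_{j+1}(t,\mathbf u).
\]

After this replacement, we average over the evolution of the descendants of walk $i$. The $i$-th value then has parameter $M_\kappa\big(\rho(t-S_N/N^2,Y^i_{S_N}/N)\big)+o(1)$, and the $k$ values are conditionally independent. It remains to identify the limit of this mixture of product laws.

For each of the $k$ Brownian particles, consider the process which equals $\rho(t-r,W_r)$ for $r<\sigma$ and $M_\kappa(\rho(t-\sigma,W_\sigma))$ for $r\ge\sigma$. By \eqref{eq:fk} it is a bounded martingale on $[0,t]$. These $k$ martingales are independent, so every multilinear function of them is a martingale. Optional stopping at $S\wedge t$ shows that the limiting mixture is the product law with parameters $\rho(t,u_i)$. This proves \eqref{eq:ind} for $j+1$, and completes the proof of Theorem \ref{thm:hl}.
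\end{proof}

\end{document}
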